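\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\h}{\mathbb{H}^2}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:Main}}
\numberwithin{equation}{section}

\title{A short proof of the length comparison theorem for geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a filling geodesic current on a closed surface, and let $X$ be the
hyperbolic metric in which $\mu$ is shortest. Sapir proved that on each thick
component of $X$, the lengths of simple closed curves with respect to $\mu$ and
to $X$ are proportional, up to a bounded multiplicative error. We give a short
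proof. We write down a positive function on $X$ whose logarithm is $2$-Lipschitz,
and whose integral along every closed geodesic $\alpha$ lies between
$2i(\mu,\alpha)$ and $8i(\mu,\alpha)$. The theorem follows because such a function
is coarsely constant on a set of bounded diameter.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ with $\chi(S)<0$. Closed curves on $S$ and points
of the Teichm\"uller space $\T(S)$ can both be regarded as elements of Bonahon's
space $\C(S)$ of geodesic currents. The intersection form $i(\cdot,\cdot)$ on
$\C(S)$ computes hyperbolic length when one of its arguments is a metric, so for
any current $\mu$ it is natural to write $\ell_\mu(\cdot)=i(\mu,\cdot)$.

A current is \textbf{filling} if it has positive intersection with every non-zero
current, and $\C_{fill}(S)$ is the set of filling currents. Hensel and Sapir
\cite{HS} showed that for $\mu\in\C_{fill}(S)$, the function
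$X\mapsto\ell_X(\mu)$ attains its minimum at exactly one point $\pi(\mu)$ of
$\T(S)$, the \textbf{length minimizer} of $\mu$.

As in \cite{Sapir}, fix $c_b>0$, depending only on $\chi(S)$, such that in every
hyperbolic metric on $S$ the closed geodesics shorter than $c_b$ are simple and
pairwise disjoint. (Sapir calls $c_b$ the Bers constant. Any constant with this
property will do.) These geodesics divide $X\in\T(S)$ into pieces called its
\textbf{thick components}. For a thick component $Y$, let $\sys_Y(\mu)$ be the
infimum of $\ell_\mu$ over the essential, non-peripheral simple closed curves in
$Y$. Our purpose is to give a short proof of the main theorem of \cite{Sapir}.

\begin{theorem}[Sapir]
\label{thm:Main}
If $\mu\in\C_{fill}(S)$ and $Y$ is a thick component of $\pi(\mu)$, then every
essential, non-peripheral simple closed curve $\alpha$ in $Y$ satisfies
\[
 \frac{\ell_\mu(\alpha)}{\ell_{\pi(\mu)}(\alpha)}\asymp\sys_Y(\mu),
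\]
with constants depending only on $\chi(S)$.
\end{theorem}

\subsection{Notation}
We write $A\asymp B$ if $A/B$ lies between two positive constants. Geodesics are
unoriented and closed geodesics are primitive. The letter $d$ denotes hyperbolic
distance, and integrals along geodesics are taken with respect to arclength.

\subsection{A comparison on all of $\pi(\mu)$}
Given $X\in\T(S)$, identify its universal cover with $\h$. A current $\nu$ is then
a measure on the space $\G$ of geodesics in $\h$, and we define its
\textbf{density} by
\[
 \rho_\nu(x)=\int_\G \sech^2 d(x,b)\,d\nu(b),\qquad x\in\h .
\]
This descends to a function on $X$. We deduce Theorem~\ref{thm:Main} from the
following statement, which needs no assumption of thickness or simplicity.

\begin{theorem}
\label{thm:Density}
Let $\mu\in\C_{fill}(S)$ and $X=\pi(\mu)$. The density $\rho_\mu$ is finite and
positive, and $\rho_\mu(x)\le e^{2d(x,y)}\rho_\mu(y)$ for all $x,y\in X$. For every
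closed geodesic $\alpha$ on $X$,
\[
 2\,\ell_\mu(\alpha)\le\int_\alpha\rho_\mu\le 8\,\ell_\mu(\alpha).
\]
\end{theorem}

\subsection{Outline and idea of proof}
Everything in Theorem~\ref{thm:Density} except the last inequality holds for an
arbitrary metric $X$. The last inequality also holds for arbitrary $X$, with an
error term. That term is a multiple of the derivative of the length of $\mu$ in a
direction determined by $\alpha$, so it vanishes at $\pi(\mu)$.
\begin{enumerate}
\item Section~\ref{sec:Background} lists the standard facts we use and discusses
earlier work.
\item Section~\ref{sec:Comparison} proves Theorem~\ref{thm:Density}. The main step
is a calculus inequality for two geodesics in $\h$.
\item Section~\ref{sec:ThickThin} deduces Theorem~\ref{thm:Main}, and a mixed
collar lemma as a by-product.
\item Section~\ref{sec:Appendix} is an appendix on the size of thick components.
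It does not involve currents.
\end{enumerate}

\section{Background and connection to related results}
\label{sec:Background}

\subsection{Geodesic currents}
Write $X=\h/\Gamma$. A \textbf{geodesic current} is a locally finite,
$\Gamma$-invariant Borel measure on $\G$, and $\C(S)$ carries the weak* topology. A
closed geodesic is identified with the counting measure on its lifts. We use two
results of Bonahon \cite{Bon86,Bon88}. First, positive multiples of closed geodesics
are dense in $\C(S)$. Second, geometric intersection number extends to a continuous,
symmetric, bilinear form on $\C(S)$, and for each $Z\in\T(S)$, hyperbolic length
extends to the continuous linear function $\ell_Z=i(Z,\cdot)$. If $\alpha,\gamma$
are closed geodesics and $b$ is a lift of $\gamma$, then $i(\gamma,\alpha)$ counts
the lifts of $\alpha$ that cross $b$ transversely, modulo the stabilizer of $b$.

Let $PX$ be the bundle of tangent lines to $X$. We view functions on $X$, and even
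functions of unit tangent vectors, as functions on $PX$. The product of a current
$\nu$ with arclength is a $\Gamma$-invariant measure on $P\h$, and it descends to a
finite measure on $PX$. We write $\int_\nu f$ for the integral of $f$ against this
measure. Explicitly, if $\psi\ge0$ is a continuous, compactly supported function on
$\h$ whose $\Gamma$-translates sum to $1$, and $\tilde f$ is the lift of $f$, then
\[
 \int_\nu f=\int_\G\Big(\int_b\psi\tilde f\Big)\,d\nu(b).
\]
When $f$ is continuous, the inner integral is a continuous, compactly supported
function of $b$. So $\int_\nu f$ is continuous and linear in $\nu$. If $\nu$ is a
closed geodesic, it is the usual integral along $\nu$. In particular,
$\int_\nu1=\ell_X(\nu)$ for all $\nu$, by density.

\subsection{Quadratic differentials}
\label{subsec:QD}
A holomorphic quadratic differential $q$ assigns a complex number $q(v)=q(-v)$ to
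each unit tangent vector $v$, and $|q(v)|$ depends only on the base point. Its real
part is a symmetric $2$-tensor. We use the standard description of tangent vectors
to $\T(S)$ (see \cite{FT} or \cite[Chapter 2]{Tromba}): \emph{for each holomorphic
quadratic differential $q$ on $X$, there is a smooth family $g_s$, $|s|<s_0$, of
hyperbolic metrics on $S$ such that $g_0$ is the metric of $X$ and
$\frac{d}{ds}\big|_{s=0}\,g_s=\re q$.}

For $a\in\G$, choose upper half-plane coordinates in which $a$ is the imaginary
axis, and set $q_a=dz^2/z^2$. This does not depend on the choice, since $dz^2/z^2$
is preserved by $z\mapsto\lambda z$ and $z\mapsto-1/z$. Let $r=d(\cdot,a)$, so that
$\cosh r=|z|/\operatorname{Im}z$. A unit vector $v$ at $z$ has Euclidean length
$\operatorname{Im}z$. Hence $q_a(v)=e^{2i\phi}\sech^2r$, where $\phi$ is the angle
from the Euclidean ray through $0$ and $z$ to $v$. The function $r$ is constant on
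these rays and has unit gradient away from $a$, so there
$dr(v)^2=\sin^2\phi$. Therefore
\begin{equation}
\label{eq:qa}
 |q_a|=\sech^2r,\qquad \re q_a(v)=\big(1-2\,dr(v)^2\big)\sech^2r,
\end{equation}
the second formula holding away from $a$. The \textbf{theta series} of a closed
geodesic $\alpha$ is $\Theta_\alpha=\sum_aq_a$, summed over the lifts $a$ of
$\alpha$. Note that $\sum_a|q_a|=\rho_\alpha$.

\subsection{Relationship to earlier work}
Theorem~\ref{thm:Main} is modeled on Rafi's thick-thin theorem for quadratic
differentials \cite{Rafi}. The only earlier proof that we know of is the one in
\cite{Sapir}. It obtains a mixed collar theorem by removing strips from $X$, uses
this to build a $\mu$-short marking of $Y$, proves a second collar theorem by
replacing the metric on $Y$, and concludes with curve surgery in the manner of
\cite{Rafi}. We use none of these steps. When $\pi(\mu)$ has no short curves, a
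comparison between the systole of $\mu$ and its minimal length was obtained by
compactness in \cite{HS}. The vanishing of derivatives at a length minimizer is
central to the work of Kerckhoff \cite{Kerckhoff} and of Choi, Rafi and Series
\cite{CRS} on lines of minima.

Our tools come from Weil--Petersson geometry. Gardiner \cite{Gardiner} showed that
$\Theta_\alpha$ represents the differential of the length of $\alpha$, up to a
constant factor. The density $\rho_\nu$ is a variant of the weight
$\int_\G e^{-2d(x,b)}\,d\nu(b)$ that Wolpert \cite{Wolpert} used to estimate
Hessians of length functions. The integrals $\int_b\re q_a$ below are the terms of
Riera's formula \cite{Riera} for the inner product of two length gradients, and for
disjoint geodesics Wolpert compared those terms with $e^{-2d(a,b)}$.
Lemma~\ref{lem:Main_estimate} is an estimate of the same kind that allows crossings.
We prove it directly, and do not rely on any of these formulas. What we add is the
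observation that at a length minimizer such an estimate gives
Theorem~\ref{thm:Density}, and hence Theorem~\ref{thm:Main}.

\section{Comparing length and density}
\label{sec:Comparison}

Theorem~\ref{thm:Density} is a combination of three lemmas. The first two hold for
any $X\in\T(S)$.

\begin{lem}
\label{lem:Density}
For non-zero currents $\mu$ and $\nu$, the function $\rho_\nu$ is finite and
positive, $\rho_\nu(x)\le e^{2d(x,y)}\rho_\nu(y)$ for all $x,y\in X$, and
\[
 \int_\nu\rho_\mu=\int_\mu\rho_\nu .
\]
\end{lem}

\begin{lem}
\label{lem:Main_estimate}
For each closed geodesic $\alpha$, the series $\Theta_\alpha$ converges to a
holomorphic quadratic differential on $X$, and every current $\nu$ satisfies
\begin{equation}
\label{eq:Main_estimate}
 2\,i(\nu,\alpha)\le\int_\nu\rho_\alpha\le
 8\,i(\nu,\alpha)+3\int_\nu\re\Theta_\alpha .
\end{equation}
\end{lem}

\begin{lem}
\label{lem:Critical}
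If $X=\pi(\mu)$, then $\int_\mu\re q=0$ for every holomorphic quadratic
differential $q$ on $X$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:Density}, assuming the lemmas]
The pointwise assertions are part of Lemma~\ref{lem:Density}. Take $\nu=\mu$ in
\eqref{eq:Main_estimate}. The middle term equals $\int_\alpha\rho_\mu$ by
Lemma~\ref{lem:Density}, and the last term is zero by Lemma~\ref{lem:Critical}.
\end{proof}

\subsection{Properties of the density}

\begin{proof}[Proof of Lemma~\ref{lem:Density}]
Positivity is clear. Since $\cosh(r+t)\le e^t\cosh r$ for $r,t\ge0$, the triangle
inequality gives
\begin{equation}
\label{eq:Harnack}
 \sech^2d(x,b)\le e^{2d(x,y)}\sech^2d(y,b)\qquad(x,y\in\h,\ b\in\G).
\end{equation}
Integrating in $b$ gives the pointwise inequality for $\rho_\nu$.

Now let $K(x,y)=\frac12\sum_{h\in\Gamma}\sech^2d(x,hy)$. This is a symmetric
function on $X\times X$. It is bounded, because a ball of radius $R$ contains
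$O(e^R)$ points of a $\Gamma$-orbit. Parametrize $b\in\G$ by arclength, starting
from its point closest to $x$. Then $\cosh d(x,b(t))=\cosh d(x,b)\cosh t$, and
$\int_{-\infty}^\infty\sech^2t\,dt=2$, so
\[
 \sech^2d(x,b)=\frac12\int_{-\infty}^\infty\sech^2d(x,b(t))\,dt .
\]
Integrating against $\nu$ and passing to the quotient by $\Gamma$, we get
$\rho_\nu(x)=\int_\nu K(x,\cdot)$. Thus $\rho_\nu$ is finite, and
$\int_\mu\rho_\nu=\int_\mu\int_\nu K$ is symmetric in $\mu$ and $\nu$ by Fubini's
theorem.
\end{proof}

\subsection{The main estimate}

\begin{proof}[Proof of Lemma~\ref{lem:Main_estimate}]
We have $\sum_a|q_a|=\rho_\alpha<\infty$, so by \eqref{eq:Harnack} the series
$\Theta_\alpha$ converges absolutely and locally uniformly. Its sum is holomorphic
and $\Gamma$-invariant.

We first prove a version of \eqref{eq:Main_estimate} for two geodesics $a,b\in\G$
with no common endpoint. Let $\iota=1$ if they cross and $\iota=0$ if they do not.
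We claim that
\begin{equation}
\label{eq:Two_geodesics}
 2\iota\le\int_b|q_a|\le8\iota+3\int_b\re q_a .
\end{equation}
Parametrize $b$ by arclength, starting from its point closest to $a$, and put
$r(t)=d(b(t),a)$. By hyperbolic trigonometry,
\[
 \sinh r(t)=
 \begin{cases}
  \sinh d(a,b)\,\cosh t&\text{if $a$ and $b$ are disjoint,}\\
  \sin\theta\,|\sinh t|&\text{if they cross at angle $\theta$.}
 \end{cases}
\]
In particular $r$ is even and $r(t)=|t|+O(1)$, so by \eqref{eq:qa} the integrals
converge. If the geodesics cross then $r(t)\le|t|$, which gives the first inequality
in \eqref{eq:Two_geodesics}.

For $t>0$ we have $|\dot r|\le1$ and $\frac{d^2}{dt^2}\sinh r=\sinh r$. The latter
says that $\ddot r=(1-\dot r^2)\tanh r$. Consider
\[
 F=(1-\tanh r)\,\dot r .
\]
It tends to $0$ as $t\to\infty$. Its limit $F(0^+)$ is $0$ in the disjoint case and
$\sin\theta$ in the crossing case, so $F(0^+)\le\iota$. Since
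$(1-\tanh r)\tanh r\le\frac12(1-\tanh^2r)=\frac12\sech^2r$, we have
\begin{align*}
 4\dot F&=-4\dot r^2\sech^2r+4(1-\dot r^2)(1-\tanh r)\tanh r\\
  &\le(2-6\dot r^2)\sech^2r\\
  &=3\re q_a(\dot b)-|q_a(\dot b)|,
\end{align*}
where the last line is \eqref{eq:qa}. The right side is even in $t$. Integrating
over $t>0$ and doubling gives
\[
 \int_b\big(3\re q_a-|q_a|\big)\ge-8F(0^+)\ge-8\iota,
\]
which proves \eqref{eq:Two_geodesics}.

Next let $\gamma$ be a closed geodesic, let $b$ be a lift of $\gamma$, and let
$I\subset b$ be a fundamental segment for the stabilizer $\langle h\rangle$ of $b$.
The integrals of $\rho_\alpha$ and $\re\Theta_\alpha$ along $\gamma$ are the sums,
over all lifts $a$ of $\alpha$, of $\int_I|q_a|$ and $\int_I\re q_a$. Group these
lifts into $\langle h\rangle$-orbits. A lift $a\ne b$ has no endpoint in common with
$b$, because $\Gamma$ is discrete, and its translates $h^na$ are distinct. The
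segments $h^{-n}I$ tile $b$, so the orbit of $a$ contributes $\int_b|q_a|$ and
$\int_b\re q_a$ to the two sums. It contributes $\iota$ to $i(\gamma,\alpha)$. If
$\gamma=\alpha$ there is also the lift $a=b$, which contributes $\ell_X(\alpha)$ to
both sums and nothing to $i(\gamma,\alpha)$. Summing \eqref{eq:Two_geodesics} over
orbits therefore proves \eqref{eq:Main_estimate} for $\nu=\gamma$.

Every term of \eqref{eq:Main_estimate} is continuous and linear in $\nu$. So the
general case follows from the density of multiples of closed geodesics.
\end{proof}

\subsection{First variation}

\begin{proof}[Proof of Lemma~\ref{lem:Critical}]
Take the family $g_s$ associated to $q$ in Section~\ref{subsec:QD}. For an $X$-unit
vector $v$, let $f_s(v)$ be its $g_s$-norm. Then $f_s=1+\frac s2\re q+O(s^2)$,
uniformly on $PX$. If $\gamma$ is a closed geodesic of $X$, then $\int_\gamma f_s$
is the $g_s$-length of one curve in the homotopy class of $\gamma$, so
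$\ell_{g_s}(\gamma)\le\int_\gamma f_s$. By density, this inequality extends to all
currents. As $X$ minimizes the length of $\mu$,
\[
 \ell_X(\mu)\le\ell_{g_s}(\mu)\le\int_\mu f_s
 =\ell_X(\mu)+\frac s2\int_\mu\re q+O(s^2).
\]
This holds for small $s$ of either sign, so $\int_\mu\re q=0$.
\end{proof}

\section{The thick-thin theorem}
\label{sec:ThickThin}

\begin{MainThm}
If $\mu\in\C_{fill}(S)$ and $Y$ is a thick component of $\pi(\mu)$, then every
essential, non-peripheral simple closed curve $\alpha$ in $Y$ satisfies
$\ell_\mu(\alpha)/\ell_{\pi(\mu)}(\alpha)\asymp\sys_Y(\mu)$, with constants
depending only on $\chi(S)$.
\end{MainThm}

\begin{proof}
Let $X=\pi(\mu)$, and let $\mathcal A$ be the set of non-peripheral simple closed
geodesics in $Y$. We may assume that $\mathcal A$ is non-empty. Each member of
$\mathcal A$ has length at least $c_b$. By the standard
Lemma~\ref{lem:Thick_geometry} below, there are constants $D$ and $B$ depending only
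on $\chi(S)$ such that the members of $\mathcal A$ all lie in a set of diameter at
most $D$, and some $\beta_0\in\mathcal A$ has length at most $B$.

For $\alpha\in\mathcal A$, put $R(\alpha)=\ell_\mu(\alpha)/\ell_X(\alpha)$. By
Theorem~\ref{thm:Density}, the average of $\rho_\mu$ along $\alpha$ lies between
$2R(\alpha)$ and $8R(\alpha)$, and any two of these averages are within a factor of
$e^{2D}$. So with $C=4e^{2D}$,
\[
 R(\alpha)\le C\,R(\beta)\qquad\text{for all }\alpha,\beta\in\mathcal A .
\]
Fix $\alpha\in\mathcal A$. Every $\beta\in\mathcal A$ satisfies
$\ell_\mu(\beta)=R(\beta)\ell_X(\beta)\ge c_bR(\alpha)/C$, while
$\ell_\mu(\beta_0)\le BC\,R(\alpha)$. Therefore
\[
 \frac{c_b}{C}\,R(\alpha)\le\sys_Y(\mu)\le BC\,R(\alpha).\qedhere
\]
\end{proof}

Although we did not need a mixed collar lemma, Theorem~\ref{thm:Density} provides
one.

\begin{cor}
Let $\mu\in\C_{fill}(S)$, and let $\alpha$ and $\beta$ be intersecting closed
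geodesics on $X=\pi(\mu)$. Then
\[
 \ell_\mu(\alpha)\ge
 \frac{1-e^{-\ell_X(\alpha)}}{4\,(e^{\ell_X(\beta)}-1)}\;\ell_\mu(\beta).
\]
\end{cor}

\begin{proof}
Let $p\in\alpha\cap\beta$. After traveling a distance $t$ from $p$ along either
curve, $\rho_\mu$ lies between $e^{-2t}\rho_\mu(p)$ and $e^{2t}\rho_\mu(p)$.
Integrating halfway around each curve in both directions gives
$8\ell_\mu(\alpha)\ge(1-e^{-\ell_X(\alpha)})\rho_\mu(p)$ and
$2\ell_\mu(\beta)\le(e^{\ell_X(\beta)}-1)\rho_\mu(p)$.
\end{proof}

When $\beta$ is simple and $\alpha$ crosses it, the usual collar lemma bounds
$\ell_X(\alpha)$ from below in terms of $\ell_X(\beta)$. This recovers the mixed
collar inequality of \cite{Sapir}, without its factor of $1/i(\alpha,\beta)$.

\section{Appendix: The size of thick components}
\label{sec:Appendix}

The following facts are well known. We derive them from the collar theorem and
Bers' theorem.

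\begin{lem}
\label{lem:Thick_geometry}
There are constants $D$ and $B$, depending only on $\chi(S)$, such that for every
$X\in\T(S)$ and every thick component $Y$ of $X$ other than a pair of pants:
\begin{enumerate}
\item the non-peripheral simple closed geodesics in $Y$ lie in a subset of $X$ of
diameter at most $D$;
\item one of them has length at most $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The collar of a simple closed geodesic $\beta$ is its open neighborhood of radius
$\sinh^{-1}\big(1/\sinh(\ell_X(\beta)/2)\big)$. By
\cite[Theorems 4.1.1 and 4.1.6]{Buser}, collars are embedded annuli, disjoint simple
closed geodesics have disjoint collars, and a point with injectivity radius
$r<\sinh^{-1}1$ lies in the collar of a simple closed geodesic of length at most
$2r$.

Let $Y_0$ be what remains of $Y$ after removing the collars of the geodesics shorter
than $c_b$. Then $Y_0$ is connected, it contains every non-peripheral simple closed
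geodesic in $Y$, and the injectivity radius of $X$ is at least
$\epsilon=\min\{c_b/2,\sinh^{-1}1\}$ at each of its points. Choose a maximal
$2\epsilon$-separated subset of $Y_0$, with $N$ points. The $\epsilon$-balls about
these points are disjoint and embedded, so comparing areas gives
$N\pi\epsilon^2\le2\pi|\chi(S)|$. The $2\epsilon$-balls about them cover the
connected set $Y_0$. So its diameter is at most
$4\epsilon N\le8|\chi(S)|/\epsilon$, which proves (1).

Bers' theorem, in the form given in \cite[Theorem 1.1]{Parlier}, says that a compact
hyperbolic surface $Y$ with possibly empty geodesic boundary has a pants
decomposition whose curves have length at most
$\max\{\ell(\partial Y),\operatorname{area}(Y)\}$. Here
$\ell(\partial Y)\le3|\chi(S)|c_b$ and $\operatorname{area}(Y)\le2\pi|\chi(S)|$.
Since $Y$ is not a pair of pants, the decomposition contains a non-peripheral curve.
This proves (2).
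\end{proof}

\end{document}
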